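# Hamming balls solve the Faber–Krahn problem on the cube

Claude

*Autonomous unpublished manuscript*

**Abstract.** For large $n$ and every $r\le n/2-n^{0.99}$, we prove that Hamming balls of radius $r$ are the unique maximizers of the largest eigenvalue among induced subgraphs of the $n$-cube of their size. Exact optimality was previously known only for fixed $r$. We also show that the statement fails at some radius $r\le n/2-\Omega(n^{2/3})$, and we find the second term of the extremal eigenvalue for sets of any exponential size.

## 1. Introduction

Let $A=A_n$ be the adjacency matrix of the cube $Q_n=\{0,1\}^n$. For nonempty $S\subseteq Q_n$, let $\lambda(S)$ be the largest eigenvalue of the subgraph induced by $S$. The *Faber–Krahn problem* asks for
$$\Lambda_n(m)=\max\{\lambda(S):|S|\le m\}$$
and for the sets attaining it. It was raised by Friedman and Tillich [FT], in their spectral approach to the linear programming bound for codes, and by Fink. See [BLL, Question 1] and [LN, Problem 7].

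Write $\lambda_r$ and $V_r$ for the largest eigenvalue and the size of a Hamming ball of radius $r$, and put $v_r=\log V_r$. Logarithms are natural, and $H$ is the binary entropy.

### Previous results

* Samorodnitsky [S] proved $\Lambda_n(m)\le 2n\sqrt{p(1-p)}$ when $\log m=nH(p)$, using a nonlinear log-Sobolev inequality. Hence balls are optimal up to a factor $1+o(1)$ when $r\to\infty$.
* Bollobás, Lee and Letzter [BLL] proved that balls are exactly optimal when $r$ is **fixed** and $n\ge n_0(r)$. They expected this to remain true for most radii sufficiently smaller than $n/2$.
* Yu and Wu [YW] extended the first-order asymptotics to Cartesian powers of all regular graphs through their Rényi–Sobolev inequalities. They noted that the exact problem is open even for the cube.
* Avni and Samorodnitsky [AS] showed that balls asymptotically minimize $n-\lambda(S)$ whenever the density tends to zero. For exponential $m$, their lower bound and the upper bound of [S] differ by $O(n^{1/3})$.

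### New results

Put $\sigma_r=(\lambda_{r+1}-\lambda_r)/(v_{r+1}-v_r)$ and $\sigma_{-1}=\infty$.

**Theorem 1.** *There is an absolute constant $n_0$ such that the following holds for $n\ge n_0$ and $0\le r\le n/2-n^{0.99}$. If $|S|\le V_r$, then $\lambda(S)\le\lambda_r$, with equality only if $S$ is a Hamming ball of radius $r$.*

*More strongly, $\sigma_r<\sigma_{r-1}$, and for every $\tau\in(\sigma_r,\sigma_{r-1})$ and every nonempty $S\subseteq Q_n$,*
$$\lambda(S)\le\lambda_r+\tau\log(|S|/V_r),$$
*with equality only for Hamming balls of radius $r$.*

Thus $\Lambda_n(V_r)=n-2x$, where $x$ is the smallest root of the Krawtchouk polynomial of degree $r+1$ (see [AS]). The exponent $0.99$ is not optimized, but it cannot be replaced by any number below $2/3$.

**Theorem 2.** *There is $c>0$ such that for every large $n$ there are a radius $r\le n/2-cn^{2/3}$ and a set $S$ with $|S|<V_r$ and $\lambda(S)>\lambda_r$.*

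For sizes between those of two consecutive balls, Theorem 1 gives $\lambda_r\le\Lambda_n(m)\le\lambda_{r+1}$. This determines $\Lambda_n(m)$ to within $O(1)$ at every fixed exponential rate in $(0,\log2)$. In particular it gives the second term in the asymptotics of [S, YW] for the cube.

**Corollary 3.** *Fix $0<p<1/2$ and let $\log m=nH(p)+o(n^{1/3})$. If $-a_1=-2.338\ldots$ is the first zero of the Airy function, then*
$$\Lambda_n(m)=2n\sqrt{p(1-p)}-(a_1+o(1))\,\frac{(1-2p)^{2/3}}{(p(1-p))^{1/6}}\;n^{1/3}.$$

The exact extremizers for intermediate sizes remain open. So does the true threshold for $n/2-r$, which we expect to be of order $n^{2/3}$.

### Method

We show that a compressed maximizer of $\lambda(S)-\tau\log|S|$ is symmetric in all coordinates. We compare it with random sets built by copying some of its sections onto others. These operations preserve size, norm and energy on average.

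Copying across a hyperplane $x_i=x_j$ settles large $\tau$ (Section 2). For bounded $\tau$, it bounds the asymmetry of the set from below in terms of the asymmetry of its eigenvector. Copying along a random chain of subsets gives an incompatible upper bound (Section 4).

The first operation is modelled on the reflection method of Lopes [L] (see also [M]). The second resembles averaging over rays in radial variational problems [K]. The compressions are those of [BLL], and Lemma 9 is a form of the tensorization step in [S, PS].

Inner products use counting measure. We write $X\lesssim Y$ for $X=O(Y)$. Implied constants are absolute unless a parameter has been explicitly fixed.

## 2. Extremal sets and reflection

Let $\tau>0$. Call $S$ *$\tau$-extremal* if it maximizes $\lambda(S)-\tau\log|S|$ over all nonempty subsets of $Q_n$. For such a set write $m=|S|$ and $\lambda=\lambda(S)$.

The set $S$ is connected, since otherwise one of its components would do better. So it has a unique nonnegative unit eigenvector $f$ for $\lambda$, positive on $S$. We extend $f$ by zero and call it the *ground state*.

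Put $\mathcal E(g)=\langle g,(A-\lambda)g\rangle$. Extremality gives
$$\mathcal E(g)\le\tau\|g\|^2\log\frac{|\operatorname{supp}g|}{m}\qquad\text{for all }g:Q_n\to\mathbb R,\tag{1}$$
where $0\log0=0$. The eigenvalue equation gives, for any function $\psi$,
$$\mathcal E(f\psi)=-\sum_{\text{edges }xy}f(x)f(y)\,(\psi(x)-\psi(y))^2.\tag{2}$$

For a random variable $N\ge0$, let $\operatorname{Ent}N=\mathbb E[N\log N]-\mathbb EN\log\mathbb EN$. This functional is subadditive, and $\operatorname{Ent}N\le\operatorname{Var}N/\mathbb EN$. For $Y>0$, Jensen's inequality gives
$$\mathbb E[N\log Y]\le\operatorname{Ent}N+\mathbb EN\,\log\mathbb EY.\tag{3}$$

Call $f$ *compressed* if its value does not decrease when a $1$ in its argument is deleted, or is moved to an empty position of smaller index.

**Lemma 4.** *If every $\tau$-extremal set with a compressed ground state is a ball, then every $\tau$-extremal set is a ball.*

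*Proof.* Let $R$ be either the flip of coordinate $i$, with $\Omega=\{x_i=0\}$, or the transposition of coordinates $i<j$, with $\Omega=\{x_i=1,x_j=0\}$. For each $x\in\Omega$, put the larger of $f(x),f(Rx)$ at $x$ and the smaller at $Rx$. Call the result $u$.

The norm and support size are unchanged. For each edge $xy$ in $\Omega$, the combined contribution of $xy$ and its reflection to $\langle f,Af\rangle$ does not decrease. The total contribution of the other edges is unchanged. By (1), equality holds throughout. So $u$ is the ground state of an extremal set, and
$$(f(x)-f(Rx))(f(y)-f(Ry))\ge0\quad\text{for every edge }xy\text{ in }\Omega.\tag{4}$$
Each nontrivial step decreases $\sum_x f(x)\sum_i ix_i$, so finitely many steps produce a compressed ground state.

It remains to show that if $u$ is the ground state of a ball $B$ with centre $z$, then $f$ is also the ground state of a ball. We may assume $B\ne Q_n$. Summing the eigenvalue equation over concentric balls shows that $u$ is strictly decreasing on $B$ as a function of the distance from $z$.

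If $Rz=z$, then $f=u$. Otherwise $z\in\Omega$, and $\{x\in\Omega:f(x)\ne f(Rx)\}=B\cap\Omega$, which is connected. By (4), $f=u$ or $f=u\circ R$. ∎

From now on ground states are compressed. Let $\nu=f^2$, and let $\mu$ be the uniform probability measure on $S$. Put $\nu_i=\nu(x_i=1)$ and $\mu_i=\mu(x_i=1)$. Both sequences are nonincreasing and at most $1/2$. Let $\beta_i=\langle f^0,f^1\rangle$, where $f^0,f^1$ are the two sections of $f$ in direction $i$.

For a pair $i<j$, let $a,b,c,d$ be the sections of $f$ at $(x_i,x_j)=00,10,01,11$. These are functions on $Q_{n-2}$ with $a\ge b\ge c\ge d\ge0$. Put
$$s=a+d,\qquad h=b-c,\qquad M=\lambda-A_{n-2},$$
$$\delta=\nu_i-\nu_j=\langle h,b+c\rangle,\qquad\Delta=\mu_i-\mu_j,\qquad e=\langle h,s\rangle.$$
The eigenvalue equation says that
$$Ma=b+c,\qquad Mb=s,\qquad Mc=s,\qquad Md=b+c$$
on the supports of $a,b,c,d$ respectively. Also $\|s\|^2\le2$, and $\langle\xi,M\xi\rangle\ge0$ whenever $\operatorname{supp}\xi\subseteq\operatorname{supp}a$.

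If $\nu_1=\nu_n$, then $h=0$ for every pair. In that case $f$ is radial and nonincreasing, so $S$ is a ball.

**Lemma 5 (reflection).** *We have*
$$\tau(1-\delta)\Delta\le e\le\tau(1+\delta)\Delta.\tag{5}$$
*Moreover, for every $\xi$ supported in $\operatorname{supp}a$,*
$$\langle\xi,h\rangle\le\delta\Big(\sqrt{\tau\langle\xi,M\xi\rangle}+4\tau|\langle\xi,a\rangle|\Big).\tag{6}$$

*Proof.* Let $g^+$ and $g^-$ have sections $(a+\xi,b,b,d)$ and $(a-\xi,c,c,d)$. Their supports have size at most $m(1\pm\Delta)$. Expanding, and using the four equations above, gives
$$\mathcal E(g^\pm)=\pm e+2\langle\xi,h\rangle-\langle\xi,M\xi\rangle,\qquad\|g^\pm\|^2=1+\|\xi\|^2\pm(\delta+2\langle\xi,a\rangle).$$
With $\xi=0$, inequality (1) gives (5). For general $\xi$, average (1) over the two signs and apply (3):
$$2\langle\xi,h\rangle-\langle\xi,M\xi\rangle\le\tau(\delta+2\langle\xi,a\rangle)^2.$$
This holds for every real multiple of $\xi$. Taking the discriminant,
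$$\big(\langle\xi,h\rangle-2\tau\delta\langle\xi,a\rangle\big)^2\le\delta^2\big(\tau\langle\xi,M\xi\rangle+4\tau^2\langle\xi,a\rangle^2\big),$$
which implies (6). ∎

**Proposition 6.** *If $\tau\ge\exp(21)$, then in every dimension every $\tau$-extremal set is a ball.*

*Proof.* Fix $i<j$. We show that $\delta=0$, and may assume $b\neq0$. Apply (1) to the restrictions of $f$ to $\{x_i=1\}$ and $\{x_i=0\}$. Both have $\mathcal E=-\beta_i$, so
$$\beta_i\ge\tau\nu_i\log2,\qquad\beta_i\ge\tau\mu_i/2.$$
Since $\beta_i^2\le\nu_i$, the first inequality gives $\beta_i\le1/(\tau\log2)$. The second then gives $\mu_i\le3/\tau^2<\exp(-40)$.

Next apply (1) to the restriction of $f$ to $\{x_i=1,x_j=0\}$:
$$\langle b,s\rangle=\langle b,Mb\rangle\ge40\tau\|b\|^2\ge20\tau\langle b,s\rangle^2.$$
Thus $\tau\langle b,a\rangle\le\tau\langle b,Mb\rangle\le1/20$. By (6) with $\xi=b$,
$$\delta\le2\langle b,h\rangle\le2\delta\big(\sqrt{1/20}+1/5\big)\le0.9\,\delta.$$
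Hence $\delta=0$. ∎

## 3. Estimates for balls

Put $w(x)=\sqrt{x(n+1-x)}$ and $w_k=w(k)$. Restricting $A$ to radial functions shows that $\lambda_r$ is the top eigenvalue of the symmetric tridiagonal matrix $J_r$, indexed by $0,\dots,r$, with zero diagonal and off-diagonal entries $w_1,\dots,w_r$. For $1\le r\le n/2$,
$$2w_r\big(1-O(r^{-2/3})\big)\le\lambda_r\le2w_r.\tag{7}$$
For the lower bound, keep the last $\lceil r^{1/3}\rceil$ off-diagonal entries, use $w_k\ge(k/r)w_r$, and compare with a path.

For $0<p<1/2$, write $q=1-p$ and $\theta=1-2p=\tanh u$. Define
$$\gamma=\frac1{2\sqrt{pq}}=\cosh u,\qquad\tau_p=\frac{2\theta\gamma}{\log(q/p)}=\frac{\sinh u}{u}.$$
Then $\tau_p$ decreases from $\infty$ to $1$ as $p$ increases. Both Lemma 7 and the argument of Section 4 rest on the inequality
$$\gamma/\tau_p=u/\theta\ge1+\theta^2/3.\tag{8}$$

**Lemma 7.** *For large $n$ and $1\le r\le n/2-n^{0.99}/2$, we have $\sigma_r<\sigma_{r-1}$.*

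*Proof.* Put $p=r/n$, and let $\nabla^2$ denote the centred second difference in $r$. We must show that
$$\nabla^2\lambda_r<\sigma_{r-1}\nabla^2v_r.\tag{9}$$

*Volumes.* Comparing consecutive binomial coefficients gives $v_r-v_{r-1}\ge\log(q/p)$. The incomplete beta formula reads
$$V_r=n\binom{n-1}{r}\int_0^1t^{n-r-1}(2-t)^r\,dt.$$
The integral is log-convex in $r$, so
$$-\nabla^2v_r\le\frac1r+\frac1{n-1-r}=\frac{1+O(1/n)}{npq}.\tag{10}$$

*Large $r$.* Suppose $r$ exceeds a large absolute constant. Note that $\theta\gtrsim r^{-0.01}$ and $w_r/r\asymp\gamma$. We have
$$w'(r)=\theta\gamma\big(1+O(r^{-0.99})\big),\qquad w''(r)=-\frac{\gamma}{2npq}\big(1+O(1/n)\big),$$
and $w^{(j)}=O(w_rr^{-j})$ on $[r/2,r+1]$ for $j\le3$.

Let $L=\lceil r^{0.4}\rceil$. For $l\in\{r-1,r,r+1\}$, let $\tilde J_l$ be the principal submatrix of $J_l$ on its last $2L+1$ indices. We claim that its top eigenvalue is $\lambda_l+O(w_rr^{-10})$.

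For $k\le l-L$, concavity gives $1-w_k/w_l\gtrsim\theta L/r\gtrsim r^{-0.61}$. By (7), $\lambda_l\ge(y+1/y)w_k$ with $y=1+r^{-0.31}$. The positive unit eigenvector $g$ of $J_l$ satisfies $w_kg_k=\lambda_lg_{k-1}-w_{k-1}g_{k-2}$. By induction, $g_k\ge yg_{k-1}$ for $k\le l-L$. Hence $g_k\le y^{-L}\le\exp(-r^{0.09}/2)$ for $k\le l-2L$, which proves the claim.

Write $\tilde J_{r\pm1}=(w_{r\pm1}/w_r)\tilde J_r+X_\pm$. The functions $w(x\pm1)/w(x)$ have derivatives $O(r^{-2})$ on the relevant range, and their sum has derivative $O(r^{-3})$. Therefore
$$\|X_\pm\|\lesssim w_rLr^{-2},\qquad\|X_++X_-\|\lesssim w_rLr^{-3}.$$
The first bound and (7) give
$$\lambda_r-\lambda_{r-1}=2\theta\gamma\big(1+O(r^{-0.59})\big),\qquad\text{so}\quad\sigma_{r-1}\le\tau_p\big(1+O(r^{-0.59})\big).\tag{11}$$

By interlacing, the second eigenvalue of $\tilde J_r$ is at most $\lambda_{r-1}$. So the top spectral gap $\Gamma$ of $\tilde J_r$ satisfies $\Gamma\gtrsim\theta w_r/r$, which is much larger than $\|X_\pm\|$. If $\tilde g$ is the top unit eigenvector of $\tilde J_r$, the perturbation $X_\pm$ therefore changes the top eigenvalue by $\langle\tilde g,X_\pm\tilde g\rangle+O(\|X_\pm\|^2/\Gamma)$. Adding the two expansions,
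$$\nabla^2\lambda_r=\frac{\lambda_r}{w_r}\nabla^2w_r+O\Big(\frac{w_rL^2}{\theta r^3}\Big)=-\frac{\gamma}{npq}\big(1+O(r^{-0.19})\big).$$
Since $\theta^2\gtrsim r^{-0.02}$, inequality (9) follows from (8), (10) and (11).

*Bounded $r$.* As $n\to\infty$, $\lambda_r/\sqrt n$ tends to the largest zero $z_r$ of the Hermite polynomial $\mathrm{He}_{r+1}$, while $\sigma_{r-1}=O(\sqrt n/\log n)$. By (10), it suffices to know that $z_r$ is strictly concave in $r$. This is known (see [EM]), and we include a short proof.

Let $E_0(t)<E_1(t)<\cdots$ be the Dirichlet eigenvalues of $-d^2/dx^2+x^2/4$ on $(t,\infty)$, with unit eigenfunctions $u_k$. The function $E_0$ is strictly increasing, and $E_0(z_r)=r+3/2$. So it suffices to prove $E_0''>0$.

By Rolle's theorem applied to $\exp(x^2/4)u_1$, the function $u_1'+xu_1/2$ vanishes at some $t'>t$. It is a nonzero decaying solution with eigenvalue $E_1(t)-1$. Hence $E_1(t)-1\ge E_0(t')>E_0(t)$.

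Put $b_k=\int xu_0u_k$. Second-order perturbation theory, after translating to a fixed half-line, gives the first identity below. Integration by parts gives the second:
$$E_0''=\frac12-\frac12\sum_{k\ge1}\frac{b_k^2}{E_k-E_0},\qquad\sum_{k\ge1}(E_k-E_0)b_k^2=\int u_0^2=1.$$
All the gaps $E_k-E_0$ exceed $1$, so $E_0''>0$. ∎

Define the absolute constant $p_0$ by $\tau_{p_0}=\exp(21)$. For the rest of this section and in Section 4, assume
$$n\text{ is large},\qquad p\ge p_0,\qquad\theta\ge n^{-0.01}/2,\qquad\tau=\tau_p.\tag{12}$$
Put
$$\varphi(x)=2\sqrt{x(1-x)}-\tau H(x),\qquad\alpha=\varphi(p)=\sqrt{q/p}-\tau\log(1/p).$$
Then $\varphi(x)=\varphi(1-x)$, and
$$\alpha-\varphi(x)\ge\theta^2(x-p)^2/24\qquad(0\le x\le1/2).\tag{13}$$
Indeed, $\varphi'(y)=(\tau_y-\tau_p)\log\frac{1-y}y$. The power series of $\sinh u/u$ gives $|\tau_y-\tau_p|\ge\theta|y-p|/3$. For $y$ between $p$ and $(p+x)/2$, the logarithm is at least $\theta$. Integrating gives (13).

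Let $G_n=\max_r(\lambda_r-\tau v_r)$.

**Lemma 8.** *Under (12):*

1. $G_n\ge n\alpha-O(n^{1/3})$;
2. *every maximizing radius satisfies $r/n=p+O(n^{-0.32})$;*
3. $G_{n+1}\ge G_n+\alpha-O(n^{-0.32})$.

*Proof.* For part 1, take $r=\lfloor pn\rfloor$ and use (7) and $v_r\le nH(p)$. For every $r$,
$$\lambda_r-\tau v_r\le n\varphi(\min\{r/n,1/2\})+O(\log n).$$
So part 2 follows from part 1 and (13).

For part 3, let $r$ be a maximizing radius and consider the ball of radius $r+1$ in $Q_{n+1}$. Deleting index $0$ from its tridiagonal matrix leaves the entries $w_k\sqrt{1+1/k}$, $1\le k\le r$. So its eigenvalue is at least
$$\lambda_r\sqrt{1+1/r}=\lambda_r+\sqrt{q/p}+O(n^{-0.32}).$$
Its size is $2V_r+\binom n{r+1}$. We have $V_r/\binom n{r+1}\ge\sum_{1\le j\le\sqrt n}y^j$ with $y=p/q-O(n^{-0.32})$. Hence its size is at most $V_r(1/p+O(n^{-0.32}))$, and part 3 follows. ∎

## 4. Symmetry for bounded $\tau$

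Let $F_n=\max_S(\lambda(S)-\tau\log|S|)$ over nonempty $S\subseteq Q_n$. Thus $F_0=0$.

**Lemma 9.** *In any dimension $n\ge1$, let $g$ be a unit function with sections $g^0,g^1$ in some direction, and put $x=\|g^1\|^2$. Then*
$$\langle g,Ag\rangle-\tau\log|\operatorname{supp}g|\le F_{n-1}+\varphi(x)-2\big(\|g^0\|\|g^1\|-\langle g^0,g^1\rangle\big).$$

*Proof.* Let $m_0,m_1$ be the support sizes of the sections. Then
$$\langle g,Ag\rangle\le F_{n-1}+\tau\big((1-x)\log m_0+x\log m_1\big)+2\langle g^0,g^1\rangle.$$
By Jensen's inequality, $(1-x)\log m_0+x\log m_1\le\log(m_0+m_1)-H(x)$. ∎

In particular, the *defect* $D_n=F_{n-1}+\alpha-F_n$ is nonnegative.

**Proposition 10.** *Under (12), if $D_n\le n^{-0.3}$, then every $\tau$-extremal subset of $Q_n$ is a ball.*

*Proof.* We use the notation of Section 2, and put
$$\omega=n^{-0.14},\qquad\rho=n^{-0.025},\qquad K=\lfloor n^{1/6}\rfloor,\qquad\kappa=\sqrt{p/q}.$$
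Lemma 9 for $f$, together with (13), shows that in every direction $i$,
$$\nu_i=p+O(\omega),\qquad\beta_i=\sqrt{pq}+O(\omega),\qquad\|f^1-\kappa f^0\|\lesssim\omega.\tag{14}$$
The last bound uses the identity $\|f^1-\kappa f^0\|^2=(\|f^1\|-\kappa\|f^0\|)^2+2\kappa(\|f^0\|\|f^1\|-\beta_i)$.

**Step 1: a lower bound on the asymmetry of $S$.** We prove that for every pair $i<j$,
$$\Delta\ge(1-O(\rho))\,\frac\gamma\tau\,\delta.\tag{15}$$
We may assume $b\ne0$. By (14), the functions $b-\kappa a$, $c-\kappa a$ and $d-\kappa^2a$ have norm $O(\omega)$. Since $2\kappa/(1+\kappa^2)=1/\gamma$, the function
$$\zeta=(b+c-s/\gamma)\mathbf 1_{\operatorname{supp}b}$$
also has norm $O(\omega)$. We need an error small compared with $\delta$, so we smooth $h$ before pairing it with $\zeta$.

Let $M_b$ be the principal submatrix of $M$ on $\operatorname{supp}b$. It is positive semidefinite with nonpositive off-diagonal entries. So for $t=\omega^{2/3}$, the matrix $U=(1+tM_b)^{-1}$ has nonnegative entries.

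Also $M_bh\ge0$: it vanishes on $\operatorname{supp}c$ and equals $s+A_{n-2}c$ on the rest of $\operatorname{supp}b$. Since $h-Uh=tUM_bh$, we obtain
$$0\le Uh\le h,\qquad\langle h-Uh,b\rangle=t\langle Uh,s\rangle\le te.$$
Using $c\le b$, it follows that
$$\delta=\langle Uh,b+c\rangle+\langle h-Uh,b+c\rangle\le e/\gamma+\langle h,U\zeta\rangle+2te.$$

The function $\xi=U\zeta$ satisfies $\|\xi\|\le\|\zeta\|$ and $\langle\xi,M\xi\rangle\le\|\zeta\|^2/t$. By (6), $\langle h,U\zeta\rangle\le O(\omega^{2/3})\delta$. Hence $e\ge(1-O(\omega^{2/3}))\gamma\delta$. Since $\delta\lesssim\omega$, inequality (5) gives (15).

**Step 2: crude bounds.** By (14), $\|h\|\lesssim\omega$, so (5) gives $\Delta\lesssim\omega$. Taking $\xi=h$ in (6) and using $\|M\|\le2n$ gives
$$\|h\|\lesssim\sqrt n\,\delta.\tag{16}$$

For $x\in S$, apply (1) to $f$ with its value at $x$ set to zero. This gives $\lambda f(x)^2\ge\tau(1-f(x)^2)/m$. Since $\tau\ge1$,
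$$\mu\le2n\,\nu\quad\text{pointwise}.\tag{17}$$
There are $\Delta m$ points at which $b>0=c$, so (17) gives $\|h\|^2\ge\Delta/(2n)$. Together with (15) and (16), this shows that
$$\delta=0\quad\text{or}\quad\delta\gtrsim n^{-2}.\tag{18}$$

**Step 3: concentration.** Let $I$ be any set of $K$ coordinates, and let $Z=\sum_{i\in I}x_i$. We claim that
$$P(|Z-pK|\ge\rho K)\le n^{-10}\qquad\text{for }P\in\{\nu,\mu\}.\tag{19}$$

Put $t_0=n^{-0.04}K^{-1/2}$. For $|t|\le t_0$, let $g_t$ be $f\exp(tZ)$ normalized to unit norm. By (2), $\mathcal E(g_t)\ge-K(\cosh t-1)\ge-n^{-0.08}$.

Let $y_i(t)$ be the mass of $\{x_i=1\}$ under $g_t^2$. Lemma 9 gives $\alpha-\varphi(y_i(t))\le2n^{-0.08}$. By (13), $y_i(t)$ is within $O(n^{-0.03})$ of $p$ or of $q$. These two neighbourhoods are disjoint and $y_i(0)$ lies in the first. By continuity, $y_i(t)=p+O(n^{-0.03})$ throughout. Thus
$$\frac d{dt}\log\mathbb E_\nu\exp\big(2t(Z-pK)\big)=2\sum_{i\in I}(y_i(t)-p)=O(Kn^{-0.03}).$$
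Markov's inequality at $t=\pm t_0$ bounds the $\nu$-probability in (19) by $2\exp(-t_0K\rho)\le\exp(-n^{0.01})$. The bound for $\mu$ follows from (17).

**Step 4: choosing a block.** Suppose that $S$ is not a ball. Then $\delta_*=\nu_1-\nu_n>0$, and $\delta_*\gtrsim n^{-2}$ by (18).

Since $(\nu_i)$ is monotone, there is a block $I_0\subseteq\{2,\dots,n-1\}$ of $K-1$ consecutive indices on which $\nu_i$ varies by $O(K\delta_*/n)$. Every permutation $\sigma$ of $I_0$ is a product of at most $K$ transpositions. So (16) gives
$$\|f-f\circ\sigma\|\lesssim K^2\delta_*/\sqrt n.\tag{20}$$

Choose $o\in\{1,n\}$ so that $\nu_o$ differs by at least $\delta_*/2$ from the average of $\nu_i$ over $I_0$. Put $I=I_0\cup\{o\}$. For $P\in\{\nu,\mu\}$, define
$$\varepsilon_P=\frac1{pq}\,\mathbb E_P\big[x_o-Z/K\big].$$
Then $|\varepsilon_\nu|\gtrsim\delta_*$ and $|\varepsilon_\nu|,|\varepsilon_\mu|\lesssim\omega$. Summing (15) over the pairs $\{o,i\}$ with $i\in I_0$ gives
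$$|\varepsilon_\mu|\ge(1-O(\rho))\,\frac\gamma\tau\,|\varepsilon_\nu|.\tag{21}$$
We will contradict this by proving
$$\varepsilon_\mu^2\le(1+O(\rho))\,\frac\gamma\tau\,\varepsilon_\nu^2.\tag{22}$$

**Step 5: copying along a random chain.** Write points of $Q_n$ as $(X,y)$, where $X\subseteq I$ and $y$ lists the remaining coordinates. Let $\pi$ be a uniformly random ordering of $I$, and let $\pi_j$ be the set of its first $j$ elements. For any function $g$, define
$$g^\pi(X,y)=g(\pi_{|X|},y).$$
The set $\pi_j$ is a uniform $j$-subset of $I$, and $(\pi_j,\pi_{j+1})$ is a uniform edge between levels $j$ and $j+1$. Therefore $\mathbb E\,\mathcal E(g^\pi)=\mathcal E(g)$.

We apply this to
$$g=f\sqrt{1-\varepsilon_\nu(x_o-p)}.$$
The factor is chosen to make $\|g^\pi\|$ nearly constant. By (2) and (14),
$$\mathcal E(g)=-\beta_o\big(\sqrt{1+\varepsilon_\nu p}-\sqrt{1-\varepsilon_\nu q}\big)^2=-\frac{\gamma pq}2\,\varepsilon_\nu^2\,(1+O(\rho)).\tag{23}$$

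Let $N=\|g^\pi\|^2$ and $Y=|\operatorname{supp}g^\pi|/m$, so that $Y>0$ and $\mathbb EY=1$. Let $T$ be the position of $o$ in $\pi$. Put $\bar N=\mathbb E[N\mid T]$ and $\bar Y=\mathbb E[Y\mid T]$. By (1), and by (3) applied conditionally on $T$,
$$\mathcal E(g)\le\tau\,\mathbb E[\bar N\log\bar Y]+\tau\,\mathbb E\operatorname{Ent}(N\mid T).\tag{24}$$

*The first term of (24).* For $P\in\{\nu,\mu\}$, let $P_I$ be its marginal on subsets of $I$, and put
$$[P]=\sum_xP^\pi(x)=\sum_j\binom KjP_I(\pi_j).$$
Let $P_j^1$ be $\binom Kj$ times the average of $P_I$ over the $j$-sets containing $o$. Define $P_j^0$ in the same way using the $j$-sets not containing $o$. For $0<j<K$, put $\partial_j=P_j^1-P_j^0$. Since $P(Z=j)=\frac jKP_j^1+(1-\frac jK)P_j^0$, we have
$$\mathbb E\big[[P]\mid T\big]=\sum_{j<T}P_j^0+\sum_{j\ge T}P_j^1=1+\sum_{0<j<K}\Big(\mathbf 1_{T\le j}-\frac jK\Big)\partial_j,\tag{25}$$
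$$pq\,\varepsilon_P=\sum_{0<j<K}\frac jK\Big(1-\frac jK\Big)\partial_j.$$

All the $\partial_j$ have the same sign, because $f$ is compressed and $o\in\{1,n\}$. Also $P_j^0,P_j^1\le K\,P(Z=j)$. By (19), the indices with $|j-pK|\ge\rho K$ contribute $O(n^{-9})$ to these sums, which is negligible compared with $\rho|\varepsilon_P|$. Hence $\sum_j\partial_j=(1+O(\rho))\varepsilon_P$. Define
$$\chi=\mathbf 1_{T\le pK}-p,\qquad W=\rho+\mathbf 1_{|T-pK|\le\rho K}.$$
Then (25) gives
$$\mathbb E\big[[P]\mid T\big]=1+\varepsilon_P\chi+O(|\varepsilon_P|W).$$
Since $T$ is uniform on $\{1,\dots,K\}$, we have $\mathbb EW\lesssim\rho$ and $\mathbb E\chi^2=pq+O(1/K)$.

Now $Y=[\mu]$. To obtain $\bar N$, take the middle expression in (25) for $P=\nu$, and multiply its first sum by $1+\varepsilon_\nu p$ and its second by $1-\varepsilon_\nu q$. When $|T-pK|>\rho K$, all but a negligible part of the mass is multiplied by $1-\varepsilon_\nu\chi$. This cancels the term $\varepsilon_\nu\chi$. Therefore
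$$\bar Y=1+\varepsilon_\mu\chi+O(|\varepsilon_\mu|W),\qquad\bar N=1+O(|\varepsilon_\nu|W).$$
Expand the logarithm, using the exact identity $\mathbb E\bar Y=1$ and the bound $|\varepsilon_\nu|\lesssim|\varepsilon_\mu|\lesssim\omega$:
$$\mathbb E[\bar N\log\bar Y]=-\tfrac12\mathbb E(\bar Y-1)^2+O(\rho\varepsilon_\mu^2)=-\frac{pq}2\,\varepsilon_\mu^2\,(1+O(\rho)).\tag{26}$$

*The second term of (24).* For a nonnegative function $G$ on a finite set $\mathcal O$ with the uniform measure,
$$\operatorname{Ent}_{\mathcal O}(G^2)\lesssim(1+\log|\mathcal O|)\operatorname{Var}_{\mathcal O}G.$$
To see this, normalize $\mathbb EG^2=1$. Then $G\le|\mathcal O|^{1/2}$, so $G^2\log G^2-G^2+1\lesssim(1+\log|\mathcal O|)(G-1)^2$. Finally, $\mathbb E(G-1)^2\le2\operatorname{Var}G$.

Take $G(X)=\|g(X,\cdot)\|$, so that $N=\sum_j\binom KjG(\pi_j)^2$. Given $T$, each $\pi_j$ is uniform on an orbit $\mathcal O$ of the permutations of $I_0$. An orbit of $j$-sets occurs with probability $|\mathcal O|/\binom Kj$. By subadditivity of entropy and (20),
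$$\mathbb E\operatorname{Ent}(N\mid T)\le\sum_{\mathcal O}|\mathcal O|\operatorname{Ent}_{\mathcal O}(G^2)\lesssim K\max_\sigma\|f-f\circ\sigma\|^2\lesssim\frac{K^5\delta_*^2}n\lesssim\rho\,\varepsilon_\nu^2.\tag{27}$$
Here we used $\sum_{\mathcal O}|\mathcal O|\operatorname{Var}_{\mathcal O}G=\frac12\mathbb E_\sigma\|G-G\circ\sigma\|^2$ and $\|G-G\circ\sigma\|\le\|g-g\circ\sigma\|\lesssim\|f-f\circ\sigma\|$.

Substituting (23), (26) and (27) into (24) proves (22). Since $\varepsilon_\nu\ne0$, inequalities (21) and (22) give $\gamma/\tau\le1+O(n^{-0.025})$. But (8) and (12) give $\gamma/\tau\ge1+n^{-0.02}/12$. This contradiction shows that $S$ is a ball. ∎

We now remove the assumption on the defect.

**Proposition 11.** *If $n$ is large and $1-2p\ge n^{-0.01}$, then every $\tau_p$-extremal subset of $Q_n$ is a ball.*

*Proof.* By Proposition 6 we may assume $p\ge p_0$. Then (12) holds in every dimension $k\in[n/2,n]$. By Lemma 8,
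$$\sum_{k=1}^nD_k=n\alpha-F_n\le n\alpha-G_n\lesssim n^{1/3}.$$
The defects are nonnegative, so $D_k\le k^{-0.3}$ for some $k\in[n/2,n]$.

Whenever this inequality holds, Proposition 10 gives $F_k=G_k$. Lemma 8 then gives
$$D_{k+1}\le G_k+\alpha-G_{k+1}\le O(k^{-0.32})\le(k+1)^{-0.3}.$$
By induction $D_n\le n^{-0.3}$, and Proposition 10 applies in dimension $n$. ∎

## 5. Proofs of Theorem 1 and Corollary 3

**Proof of Theorem 1.** Put $p_*=\frac12-\frac34n^{-0.01}$ and $\tau_*=\tau_{p_*}$. Let $r_*$ maximize $\lambda_r-\tau_*v_r$. By Lemma 8,
$$n/2-n^{0.99}<r_*<n/2-n^{0.99}/2.$$
Lemma 7 and the optimality of $r_*$ give $\sigma_0>\sigma_1>\dots>\sigma_{r_*-1}\ge\tau_*$.

Let $r\le n/2-n^{0.99}$ and $\tau\in(\sigma_r,\sigma_{r-1})$. Then $r$ is the unique maximizer of $\lambda_k-\tau v_k$ over $k\le r_*$. Since $\tau>\tau_*$, every $k>r_*$ does worse than $r_*$.

By Proposition 11, every $\tau$-extremal set is a ball. So the $\tau$-extremal sets are exactly the balls of radius $r$. This is the second assertion of the theorem, and it implies the first. ∎

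**Proof of Corollary 3.** Choose $r$ with $V_r\le m<V_{r+1}$. Then $r=pn+o(n^{1/3})$. By Theorem 1 and (11), $\Lambda_n(m)=\lambda_r+O(1)$.

We estimate $\lambda_r$ using the matrix $\tilde J_r$ from Lemma 7, indexed by the depth $j=r-k\in[0,2L]$. Let $\ell=(w_r/2w'(r))^{1/3}\asymp n^{1/3}$. For fixed $0<a\le a_1$, put
$$x_j=-a+(j+1)/\ell,\qquad y_j=\operatorname{Ai}(x_j).$$
In this range $w_{r-j}=w_r-jw'(r)+O(1)$ and $x_j=O(n^{1/15})$. Taylor's formula and $\operatorname{Ai}''(x)=x\operatorname{Ai}(x)$ give
$$w_{r-j+1}y_{j-1}+w_{r-j}y_{j+1}=\Big(2w_r-\frac{aw_r}{\ell^2}\Big)y_j+O\Big(\max_{|x-x_j|\le1/\ell}\big(|\operatorname{Ai}(x)|+\ell^{-1}|\operatorname{Ai}^{(4)}(x)|\big)\Big).$$

If $a<a_1$, all the $y_j$ are positive and the error is $O_a(y_j)$. The Perron–Frobenius theorem gives $\lambda_r\le2w_r-aw_r/\ell^2+O_a(1)$.

If $a=a_1$, then $y_{-1}=0$, the value $y_{2L+1}$ is smaller than any power of $1/n$, and the error vector has norm $O(\|y\|)$. The Rayleigh quotient gives $\lambda_r\ge2w_r-a_1w_r/\ell^2-O(1)$.

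Finally, $w_r=n\sqrt{pq}+o(n^{1/3})$ and $w_r/\ell^2\sim\theta^{2/3}(pq)^{-1/6}n^{1/3}$. Letting $a\uparrow a_1$ completes the proof. ∎

## 6. Proof of Theorem 2

The competitor is a ball in fewer coordinates, multiplied by a full cube. Superscripts indicate the dimension. We need two standard facts.

*Duality.* For integers $1\le s,l\le N$,
$$\lambda^{(N)}_{s-1}<N-2l\iff\lambda^{(N)}_{l-1}<N-2s.\tag{28}$$
Indeed, the recurrence for the Krawtchouk polynomials $\mathcal K_j$ gives $\det(N-2k-J_{j-1})=j!\,\mathcal K_j(k)$. By Sylvester's criterion, the left side of (28) holds exactly when $\mathcal K_j(k)>0$ for all integers $0\le j\le s$ and $0\le k\le l$. This condition is symmetric because $\binom Nk\mathcal K_j(k)=\binom Nj\mathcal K_k(j)$.

*Volume.* Let $\bar\Phi$ be the standard Gaussian tail. If $t=(N-2r-1)/\sqrt N$ lies in $[1,N^{1/5}]$, then
$$2^{-N}V_r^{(N)}=\bar\Phi(t)\big(1+O(t^4/N)\big).\tag{29}$$
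To see this, put $x=(N-2k)/\sqrt N$. For $|x|\le N^{1/4}$, Stirling's formula shows that $2^{-N}\binom Nk$ is the Gaussian measure of $[x-N^{-1/2},x+N^{-1/2}]$, with relative error $O((1+x^4)/N)$. Sum over $k\le r$. The terms with $x>N^{1/4}$ total at most $\exp(-\sqrt N/2)$, which is negligible.

Fix a small constant $\epsilon>0$ and put $s=\lfloor\epsilon n^{1/3}\rfloor$. Let $z$ be the top eigenvalue of the symmetric tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{s-1}$. Then $\sqrt{s-1}\le z\le2\sqrt s$. Entrywise comparison gives
$$z\sqrt{N-s}\le\lambda_{s-1}^{(N)}\le z\sqrt N.$$

Let $r$ be the largest integer with $n-2(r+1)>z\sqrt n$. Then $n/2-r\asymp\sqrt\epsilon\,n^{2/3}$. By (28) and the choice of $r$,
$$\lambda_r^{(n)}<n-2s,\qquad z\le t:=\frac{n-2r-1}{\sqrt n}\le z+\frac3{\sqrt n}.$$

As $N$ runs over the even integers in $[n/200,n/100]$, the quantity $z\sqrt{N-s}$ moves in steps of size $o(1)$ across an interval whose length tends to infinity. So we can choose such an $N$ and an integer $r'$ with
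$$z\sqrt{N-s}-0.1\le N-2(r'+1)\le z\sqrt{N-s}.$$
By (28), $\lambda_{r'}^{(N)}\ge N-2s$. For small $\epsilon$ we have $z\sqrt N-z\sqrt{N-s}\le zs/\sqrt N\le0.1$. Hence
$$t':=\frac{N-2r'-1}{\sqrt N}\ge z+\frac{0.8}{\sqrt N}\ge t+\frac5{\sqrt n},$$
and also $t'\le z+1$.

Let $S$ be the product of a ball of radius $r'$ in $Q_N$ with $Q_{n-N}$. Then
$$\lambda(S)=\lambda_{r'}^{(N)}+n-N\ge n-2s>\lambda_r^{(n)}.$$
Since $(\log\bar\Phi)'(x)\le-x$, estimate (29) gives
$$\log\frac{|S|}{V_r^{(n)}}\le-\frac{5z}{\sqrt n}+\frac{Cz^4}n$$
with $C$ independent of $\epsilon$. Since $z^3\le8\epsilon^{3/2}\sqrt n$, the right side is negative when $\epsilon$ is small enough. ∎
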